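\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\setenumerate[1]{label=(\roman*), ref=(\roman*)}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Leg}{\mathrm{Leg}}
\newcommand{\Hess}{\operatorname{Hess}}
\newcommand{\sech}{\operatorname{sech}}

\title{Regular, hyperregular and Tonelli Lagrangians\\ for variational constrained systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego proved that the solutions of a variational second order equation on a constraint submanifold $M\subset TQ$ satisfy the Euler-Lagrange equations of an unconstrained Lagrangian. That Lagrangian is local and may be singular. We study when it can be taken regular and global. Locally it can always be taken regular. For affine constraints and a global constrained Lagrangian satisfying the Legendre condition, we construct a regular Lagrangian on the whole of $TQ$, with no assumption on growth. It is hyperregular when the constrained Lagrangian is superlinear, and this last statement fails in every indefinite signature. For arbitrary constraints we give necessary and sufficient conditions for the existence of a Tonelli Lagrangian. We also exhibit a globally variational system on $\R^3$ with no regular Lagrangian on any neighborhood of $M$, and we prove that the Chaplygin sleigh is nowhere variational.

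\vspace{3mm}
\textbf{Keywords:} Inverse problem, constrained systems, hamiltonization, Legendre transformation, convex extension

\vspace{3mm}
\textbf{Mathematics Subject Classification:} 49N45; 70F25; 70H03; 26B25
\end{abstract}

\tableofcontents

\section{Introduction}

Consider a system of second order ordinary differential equations (SODE) with constraints on the velocities,
\[
\ddot q^a=\Gamma^a(q^i,\dot q^b),\qquad \dot q^\alpha=\psi^\alpha(q^i,\dot q^b),
\]
where $1\le a,b\le k<\alpha\le n$. One form of the inverse problem of the calculus of variations asks for a Lagrangian $L$ such that every solution of this system satisfies
\[
\frac{d}{dt}\frac{\partial L}{\partial\dot q^i}-\frac{\partial L}{\partial q^i}=0,\qquad i=1,\dots,n.
\]
If $L$ is regular, the system is then the restriction of an Euler-Lagrange vector field to the constraint submanifold $M\subset TQ$. If $L$ is hyperregular, it is a subsystem of a Hamiltonian system defined on all of $T^*Q$.

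Without constraints this is the problem studied by Douglas \cite{Douglas} and put in geometric form by Crampin \cite{Crampin}. For nonholonomic systems, regular Lagrangians were found for particular classes in \cite{FB,BFM}; see also \cite{MC}. A general theory is due to Barbero-Li\~n\'an, Farr\'e Puiggal\'i and Mart\'in de Diego \cite{BFD}, who define variational constrained systems by means of isotropic submanifolds of $T^*TQ$. Their extension theorem \cite[Theorem 5.6]{BFD} attaches a Lagrangian to each such system. The construction is made in a chart and the Lagrangian may be singular, so it need not define a flow. Regularity is checked there example by example.

More recently, Belrhazi and Mestdag \cite{BM1,BM2} treated purely kinetic systems with linear constraints and quadratic Lagrangians. They show that a solution of their conditions can always be completed to a Riemannian metric. Prince, Mestdag and Mart\'in de Diego \cite{PMM} study a different inverse problem, for the Lagrange-d'Alembert equations.

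In this paper we strengthen the extension theorem of \cite{BFD} as follows.
\begin{enumerate}
\item Locally, a system is variational if and only if it is the restriction of a regular Euler-Lagrange vector field (Theorem \ref{local}). Along all of $M$ there is an obstruction, which we determine explicitly for one constraint (Theorem \ref{near}).
\item For affine constraints, a global solution of the inverse problem satisfying the Legendre condition always extends to a regular Lagrangian on \emph{all of $TQ$}. The extension is hyperregular if the constrained Lagrangian is superlinear (Theorem \ref{main}).
\item For arbitrary constraints, a Tonelli extension exists if and only if the Legendre condition, the Weierstrass condition and a growth condition hold (Theorem \ref{tonelli}).
\end{enumerate}
The statement one would most like to have is that every variational system comes from a global regular Lagrangian. We show that it is false, even for one linear constraint on $\R^3$ (Theorem \ref{counter}). We also show that the hyperregular part of (ii) fails in every indefinite signature (Proposition \ref{indef}).

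The local result is linear algebra. For the global ones we borrow several ideas. Completing a Hessian by a large transverse block is the device of \cite[Proposition 4]{BM1}. Theorem \ref{main} uses Routh's partial Legendre transformation. In a single fiber, Theorem \ref{tonelli} is a convex extension problem of the kind studied in \cite{Ghomi,Yan} for compact sets and in \cite{AM,Azagra} for unbounded sets and finite differentiability. Our proof follows the familiar scheme of taking a regularized maximum \cite[Lemma I.5.18]{Demailly} of supporting functions. We give it in full because we need $C^\infty$ extensions from unbounded sets, depending smoothly on the base point.

Section \ref{prelim} fixes the notation and proves two lemmas on convex functions. Sections \ref{secnear}, \ref{secmain} and \ref{secton} contain results (i), (ii) and (iii), respectively. Section \ref{secex} is devoted to counterexamples, and the last section lists what remains open.

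\section{Geometric preliminaries}\label{prelim}

Manifolds and maps are $C^\infty$ unless stated otherwise. We fix a Riemannian metric on the $n$-dimensional manifold $Q$ and denote by $\tau\colon TQ\to Q$ the projection. For a function $L$ on a vector bundle, $\Leg_L$ and $\Hess L$ are its first and second derivatives along the fibers. Signature $(r,s)$ means $r$ positive and $s$ negative eigenvalues.

A Lagrangian is \emph{regular} if $\Hess L$ is nondegenerate. Its Euler-Lagrange vector field is then denoted by $\Gamma_L$. It is \emph{hyperregular} if $\Leg_L\colon TQ\to T^*Q$ is a diffeomorphism. A function $f$ on a closed subset of $TQ$ is \emph{superlinear} if, for every $R>0$, the function $f(v)-R|v|$ is bounded below over each compact subset of $Q$. A \emph{Tonelli} Lagrangian is a superlinear function on $TQ$ with $\Hess L>0$.

\subsection{Variational constrained systems}

Throughout, $M\subset TQ$ is a closed embedded submanifold of codimension $m$, with $0<m<n$, and $\tau|_M$ is a surjective submersion. The fibers $M_q$ have dimension $k=n-m$. For $v\in M_q$ we put $V_v=T_vM_q\subset T_qQ$. A SODE on $M$ is a vector field $\Gamma$ on $M$ with $T\tau(\Gamma(v))=v$.

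Following \cite[Definition 5.1]{BFD}, $\Gamma$ is \emph{variational} if there is an immersion $F\colon M\to T^*Q$ over $Q$ such that
\[
\mu_{\Gamma,F}=\Gamma(F_i)\,dq^i+F_i\,d\dot q^i\colon M\longrightarrow T^*TQ
\]
has isotropic image. The same definition applies to open subsets of $M$. The restriction of $\mu_{\Gamma,F}$ to $TM$ is $\mathcal L_\Gamma F^*\theta_Q$, where $\theta_Q=p_i\,dq^i$. Isotropy means that this 1-form is closed. Hence a variational SODE admits, locally, the following data.

\begin{defn}
A \emph{Lagrangian pair} for $\Gamma$ consists of an immersion $F\colon M\to T^*Q$ over $Q$ and a function $l\colon M\to\R$ such that
\begin{equation}\label{pair}
\mathcal L_\Gamma F^*\theta_Q=dl .
\end{equation}
Its \emph{energy} is $E(v)=\langle F(v),v\rangle-l(v)$. An \emph{extension} of the pair is a function $L$, defined at least near $M$, with $L|_M=l$ and $\Leg_L|_M=F$.
\end{defn}

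\begin{lemma}\label{basic}
\begin{enumerate}
\item If $L$ extends a Lagrangian pair, the solutions of $\Gamma$ satisfy the Euler-Lagrange equations of $L$. If $L$ is also regular, then $\Gamma_L|_M=\Gamma$.
\item If $L$ is regular near $M$ and $\Gamma_L|_M=\Gamma$, then $(\Leg_L|_M,L|_M)$ is a Lagrangian pair.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) At $v\in M$, the covectors $dL$ and $\mu_{\Gamma,F}$ agree on $T_vM$ by \eqref{pair}. They agree on $\tau$-vertical vectors because $\Leg_L=F$ on $M$. These two subspaces span $T_vTQ$. Therefore $\partial L/\partial q^i=\Gamma(F_i)=\Gamma(\partial L/\partial\dot q^i)$ on $M$.

(ii) Restrict to $M$ the identity $\mathcal L_{\Gamma_L}\Leg_L^*\theta_Q=dL$, and note that $\Leg_L$ is a local diffeomorphism.
\end{proof}

Thus the Lagrangians we are looking for are exactly the regular extensions of Lagrangian pairs.

Let $b_v\colon V_v\to T_q^*Q$ be the derivative of $F|_{M_q}$. It is injective because $F$ is an immersion. We call
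\[
g_v(u,u')=\langle b_v(u),u'\rangle,\qquad u,u'\in V_v,
\]
the \emph{multiplier} of the pair. The \emph{Legendre condition} is $g>0$. Evaluating \eqref{pair} on vertical vectors gives
\begin{equation}\label{vert}
dl(u)=\langle F(v),u\rangle,\qquad u\in V_v.
\end{equation}
In particular, if the fibers $M_q$ are affine subspaces, then $g=\Hess l$.

Finally, $\Omega=-dF^*\theta_Q$ satisfies
\begin{equation}\label{omega}
\mathcal L_\Gamma\Omega=0,\qquad i_\Gamma\Omega=dE,\qquad \Omega|_{V\times V}=0,\qquad i_u\Omega\ne0\ \text{ for } 0\ne u\in V.
\end{equation}
The first two identities follow from \eqref{pair}, and the others from $i_u\Omega=-b(u)_i\,dq^i$.

\subsection{Fiberwise convex functions}

\begin{lemma}\label{major}
Let $U$ be an open subset, with convex fibers, of a Euclidean vector bundle over $Q$. For every continuous $\rho\colon U\to\R$ there is a smooth $c\colon U\to(0,\infty)$ with $c\ge\rho$ and $\Hess c\ge\rho\,\mathrm{Id}$.
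\end{lemma}

\begin{proof}
By Carath\'eodory's theorem, the fiberwise convex hull of a compact subset of $U$ is a compact subset of $U$. So $U$ is exhausted by compact sets $K_j$ with convex fibers, where $K_j\subset\operatorname{int}K_{j+1}$ and $K_{-1}=K_0=\emptyset$. Fix a smooth convex $\beta\colon\R\to\R$ that vanishes on $(-\infty,0]$ and has $\beta'>0$ on $(0,\infty)$.

Let $\zeta\in K_{j+1}\setminus\operatorname{int}K_j$ lie over $q_0$, and work in a local trivialization. Some closed ball $\{|\xi-\xi_0|\le R\}$ misses $\zeta$ and contains in its interior the fiber of $K_{j-1}$ over $q_0$. By compactness it contains the nearby fibers of $K_{j-1}$ as well. Let $\chi\ge0$ be a cutoff on $Q$ with small support and $\chi(q_0)=1$. The function
\[
\chi(q)\,\beta(|\xi-\xi_0|^2-R^2)
\]
is nonnegative, is fiberwise convex and vanishes on $K_{j-1}$. At $\zeta$ it is positive and has positive definite Hessian.

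A finite positive combination $c_j$ of such functions satisfies both required inequalities on the compact set $K_{j+1}\setminus\operatorname{int}K_j$. The sum $c=1+\sum_{j\ge0}c_j$ is locally finite and has the desired properties.
\end{proof}

\begin{lemma}\label{minor}
If $l\colon M\to\R$ is superlinear, there is a Tonelli Lagrangian $\sigma$ with $\sigma\le l-1$ on $M$.
\end{lemma}

\begin{proof}
Using a partition of unity on $Q$, it is enough to work over a relatively compact open set. Put $\nu(v)=(1+|v|^2)^{1/2}$. Choose $0<T_1<T_2<\cdots\to\infty$ with $l-1\ge j\nu-T_j$ on $M$. Let $\beta$ be smooth and convex with $\max(t-1,0)\le\beta(t)\le\max(t,0)$, and set
\[
\sigma=\nu-T_1+\sum_{j\ge2}\beta(\nu-T_j).
\]
This function is superlinear and $\Hess\sigma\ge\Hess\nu>0$. Given $v\in M$, let $J$ be the largest index such that $J=1$ or $T_J\le\nu(v)$. Then $\sigma(v)\le J\nu(v)-T_J\le l(v)-1$.
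\end{proof}

\section{Regular Lagrangians near the constraint submanifold}\label{secnear}

Let $(F,l)$ be a Lagrangian pair. A \emph{completion at} $v\in M_q$ is a symmetric bilinear form $G_v$ on $T_qQ$ with $G_v(u,\cdot)=b_v(u)$ for all $u\in V_v$. A \emph{completion} is a smooth field of such forms along $M$.

\begin{lemma}\label{jets}
The pair has extensions to $TQ$, and their Hessians along $M$ are exactly the completions. In particular $g$ is symmetric.
\end{lemma}

\begin{proof}
Differentiating $\Leg_L|_M=F$ along $V$ shows that the Hessian of an extension is a completion.

Locally $M$ is given by $\phi^\alpha:=\dot q^\alpha-\psi^\alpha(q^i,\dot q^a)=0$. Regard $l$ and $F_\alpha$ as functions of $(q^i,\dot q^a)$. By \eqref{vert}, the function
\[
l+F_\alpha\phi^\alpha+\tfrac12C_{\alpha\beta}(q^i,\dot q^a)\,\phi^\alpha\phi^\beta
\]
is a local extension for any symmetric $C_{\alpha\beta}$. Two completions differ by a form whose kernel contains $V$, so every completion is obtained locally from some $C_{\alpha\beta}$.

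Local extensions with a given completion have the same fiber 2-jets at the points of $M$. Hence they can be patched by a partition of unity, using the zero function on $TQ\setminus M$.
\end{proof}

Let $n_+,n_-,n_0$ be the numbers of positive, negative and zero eigenvalues of $g_v$. The map $b_v$ injects $\ker g_v$ into the annihilator of $V_v$, so $n_0\le m$.

\begin{lemma}\label{sign}
Let $r+s=n$. There is a completion at $v$ of signature $(r,s)$ if and only if $r\ge k-n_-$ and $s\ge k-n_+$.
\end{lemma}

\begin{proof}
$\Rightarrow$ A subspace on which a form of signature $(r,s)$ is nonnegative has dimension at most $r$. The space $V_v$ contains such a subspace of dimension $k-n_-$. The other inequality is analogous.

$\Leftarrow$ Take any completion $G_v$. Write $V_v=V_1\oplus V_0$ with $V_0=\ker g_v$. As $b_v$ is injective, there is a subspace $W$ of dimension $n_0$ that $G_v$ pairs nondegenerately with $V_0$. We may take $W$ orthogonal to $V_1$ for $G_v$. Then $G_v$ is nondegenerate on $V_v\oplus W$, with signature
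\[
(n_++n_0,\;n_-+n_0)=(k-n_-,\;k-n_+).
\]
On the $G_v$-orthogonal complement of $V_v\oplus W$ we can change $G_v$ arbitrarily, and it remains a completion.
\end{proof}

\begin{thm}\label{local}
A SODE $\Gamma$ on $M$ is variational near $v$ if and only if, near $v$, it is the restriction of $\Gamma_L$ for a regular Lagrangian $L$. For a given local pair, the signatures that occur are those of Lemma \ref{sign}.
\end{thm}

\begin{proof}
$\Rightarrow$ Take a local pair. Since $(k-n_-)+(k-n_+)=k+n_0\le n$, there is a nondegenerate completion at $v$. Any such completion is the Hessian at $v$ of a local extension, by the formula in the proof of Lemma \ref{jets}. This extension is regular near $v$, and Lemma \ref{basic}(i) applies.

$\Leftarrow$ This is Lemma \ref{basic}(ii).
\end{proof}

\begin{thm}\label{near}
Let $M$ be connected. A Lagrangian pair has an extension that is regular on a neighborhood of $M$ if and only if it has a nondegenerate completion. Moreover:
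\begin{enumerate}
\item a necessary condition is
\begin{equation}\label{obstr}
\min_M n_++\min_M n_-\ge k-m;
\end{equation}
\item if $m=1$, condition \eqref{obstr} is also sufficient;
\item for any $m$, it is sufficient that $n_-$ or $n_+$ be constant.
\end{enumerate}
\end{thm}

\begin{proof}
The first assertion is Lemma \ref{jets}.

(i) The signature $(r,s)$ of a nondegenerate completion is constant. Lemma \ref{sign} gives $r\ge k-\min n_-$ and $s\ge k-\min n_+$. Add these inequalities.

(ii) Put $r=k-\min n_-$ and $s=n-r$. By \eqref{obstr} and Lemma \ref{sign}, completions of signature $(r,s)$ exist at each point, and hence near each point. The completions at a point form a line $G+t\,\phi\otimes\phi$, where $\phi$ spans the annihilator of $V$. The ordered eigenvalues are nondecreasing in $t$, so the completions of signature $(r,s)$ form a convex set. They can therefore be patched by a partition of unity.

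(iii) Replacing $(F,l)$ by $(-F,-l)$ if necessary, assume that $n_-$ is constant. In the orthogonal splitting $V\oplus V^\perp$ consider the completions
\begin{equation}\label{block}
G_t=\begin{pmatrix}g&B\\ B^T&-t\,\mathrm{Id}\end{pmatrix},
\end{equation}
where $(g\ \,B)$ is the matrix of $b$ and has rank $k$. For $t>0$, the Schur complement of the lower block is $g+BB^T/t$. It is positive definite on the sum of the nonnegative eigenspaces of $g$, because $B^T$ is injective on $\ker g$. It is negative definite on a subspace of dimension $n_-$ when $t$ is large, locally uniformly on $M$. So $G_t$ is nondegenerate for a sufficiently large smooth function $t$ on $M$.
\end{proof}

\section{Global Lagrangians for affine constraints}\label{secmain}

The extensions of Section \ref{secnear} are regular only near $M$. We now obtain one that is regular everywhere. The main difficulty is that the components of $F$ transverse to the constraints may grow arbitrarily fast.

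\begin{thm}\label{main}
Let $M$ be an affine subbundle of $TQ$, and let $(F,l)$ be a Lagrangian pair for $\Gamma$ satisfying the Legendre condition. Then the pair has an extension $L\colon TQ\to\R$ such that:
\begin{enumerate}
\item $\Hess L$ has signature $(k,m)$ at every point of $TQ$, and $\Gamma_L|_M=\Gamma$;
\item $\Leg_L$ is a diffeomorphism onto an open subset of $T^*Q$;
\item $L$ is hyperregular if $l$ is superlinear.
\end{enumerate}
\end{thm}

\begin{proof}
Let $M$ be modelled on the vector bundle $D$. Choose a section $X$ of $M$ and put $N=D^\perp$. We write tangent vectors as $X+x+y$, with $x\in D$ and $y\in N$. We write covectors as $(\xi,\eta)\in D^*\oplus N^*$ and identify $N^*$ with $N$. By \eqref{vert},
\[
F(X+x)=(\partial l/\partial x,\;p(x))
\]
for some fibered map $p\colon D\to N$. Primes will denote derivatives along the fibers.

\emph{Step 1: the Legendre transform of $l$.} Since $l''>0$, the map $x\mapsto\xi=l'(x)$ is a diffeomorphism of $D$ onto an open set $U\subset D^*$. A strictly convex function on a finite dimensional vector space has a critical point if and only if it tends to $+\infty$ at infinity. Thus $\xi\in U_q$ if and only if $l(x)-\langle\xi,x\rangle\to+\infty$ on $D_q$. It follows that $U_q$ is convex, and that $U=D^*$ when $l$ is superlinear.

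Define on $U$
\[
h(\xi)=\langle\xi,x\rangle-l(x),\qquad P(\xi)=p(x),\qquad\text{where }\xi=l'(x).
\]
Then $h'(\xi)=x$ and $h''>0$.

\emph{Step 2: a separately convex Routhian.} Let $e\colon U\to[1,\infty)$ be continuous and proper. Lemma \ref{major} gives $c\colon U\to(0,\infty)$ with
\begin{equation}\label{cchoice}
c\ge e\,(1+|\xi|+|h|+|P|),\qquad c''(w,w)\ge\frac{|P''(w,w)|^2}{h''(w,w)}\quad(w\neq0).
\end{equation}
On the fibered product $U\times_QN$ put
\[
\mathcal R(\xi,y)=h(\xi)-\langle P(\xi),y\rangle+c(\xi)|y|^2 .
\]
For $w\ne0$, let $t=|y|\,|P''(w,w)|/h''(w,w)$. Then
\begin{equation}\label{convexR}
\mathcal R_{\xi\xi}(w,w)\ge(1-t+t^2)\,h''(w,w)>0 .
\end{equation}

\emph{Step 3: the map}
\[
\Psi\colon U\times_QN\to D\oplus N,\qquad \Psi(\xi,y)=(\mathcal R_\xi(\xi,y),\,y),
\]
\emph{is a diffeomorphism.} By \eqref{convexR} and the convexity of $U_q$, it is an injective local diffeomorphism. Its image contains the points with $y=0$, by the definition of $U$. If $y\neq0$ and $x\in D_q$, then \eqref{cchoice} gives
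\[
\mathcal R(\xi,y)-\langle\xi,x\rangle\ge(1+|\xi|+|h|+|P|)\,\big(e|y|^2-1-|x|-|y|\big).
\]
The right-hand side tends to $+\infty$ as $\xi$ leaves the compact subsets of $U_q$. So the left-hand side attains a minimum in $U_q$, and there $\mathcal R_\xi=x$.

\emph{Step 4: the Lagrangian.} Define
\[
L(X+x+y)=\langle\xi,x\rangle-\mathcal R(\xi,y),\qquad\text{where }(\xi,y)=\Psi^{-1}(x,y).
\]
This function is smooth on $TQ$. Since $\mathcal R_\xi=x$, we have
\begin{equation}\label{legL}
L_x=\xi,\qquad L_y=P(\xi)-2c(\xi)\,y .
\end{equation}
At $y=0$ we get $L=l$ and $\Leg_L=F$, so $L$ is an extension.

The block $L_{xx}=(\mathcal R_{\xi\xi})^{-1}$ is positive definite. Its Schur complement in $\Hess L$ is the derivative of $L_y$ with respect to $y$ at fixed $\xi$, which equals $-2c\,\mathrm{Id}$. Together with Lemma \ref{basic}, this proves (i).

By \eqref{legL}, $\Leg_L\circ\Psi$ is the map $(\xi,y)\mapsto(\xi,P(\xi)-2c(\xi)y)$. This is a diffeomorphism onto $U\times_QN^*$, which proves (ii) and (iii).
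\end{proof}

\begin{remark}
The corresponding Hamiltonian is
\[
H(\xi,\eta)=\langle(\xi,\eta),X\rangle+h(\xi)-\frac{|\eta-P(\xi)|^2}{4c(\xi)},
\]
and the constrained motions lie on the invariant submanifold $\eta=P(\xi)$.

By Lemma \ref{basic}(ii), the hypothesis of Theorem \ref{main} is also necessary if we require $\Hess(L|_M)>0$. The case $g<0$ follows by a change of sign.
\end{remark}

\begin{ex}\label{exfree}
Take $Q=\R^k\times\R$ with coordinates $(q^a,z)$, and the system $\ddot q^a=0$, $\dot z=0$. Write $x=(\dot q^a)$ and $y=\dot z$. Then $l=\frac12|x|^2$ and $F=(x,|x|^2)$ form a Lagrangian pair.

The extension $l+y|x|^2$ given by the local formula has a singular Hessian where $x=0$. On the other hand, $c=1+|\xi|^2$ already makes $\Psi$ a diffeomorphism. It gives the hyperregular Lagrangian
\[
L=\frac{|x|^2}{2(1-2y+2y^2)}-y^2 .
\]
\end{ex}

\section{Tonelli Lagrangians for arbitrary constraints}\label{secton}

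We return to a general, possibly nonlinear, constraint submanifold and ask when the Lagrangian can be chosen convex.

\begin{thm}\label{tonelli}
A Lagrangian pair $(F,l)$ has a Tonelli extension if and only if the following three conditions hold:
\begin{enumerate}
\item \emph{(Legendre)} $g>0$;
\item \emph{(Weierstrass)} $l(u)>l(v)+\langle F(v),u-v\rangle$ whenever $u\neq v$ lie in the same fiber of $M$;
\item \emph{(growth)} for every $R>0$, the functions $l-R|v|$ and $E-R|F|$ are bounded below over each compact subset of $Q$.
\end{enumerate}
Consequently, $\Gamma$ is the restriction of the Euler-Lagrange vector field of a Tonelli Lagrangian if and only if it admits such a pair.
\end{thm}

\begin{proof}
The last assertion follows from the first and Lemma \ref{basic}.

$\Rightarrow$ Conditions (i) and (ii) follow from $\Hess L>0$, and $l$ is superlinear because $L$ is. Convexity gives $L(u)\ge\langle F(v),u\rangle-E(v)$ for all $u\in T_{\tau(v)}Q$. Maximizing over $|u|\le R$ bounds $R|F|-E$ from above over compact sets.

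$\Leftarrow$ Over a compact subset of $Q$ we have $|F|\ge(E+l)/|v|\to\infty$ as $|v|\to\infty$, by (iii). Using (iii) again, for every $R$,
\begin{equation}\label{decay}
R|F(v)|-E(v)\longrightarrow-\infty\qquad\text{as }|v|\to\infty\text{ over compact sets.}
\end{equation}
Since $g>0$, the completion \eqref{block} is positive definite when $-t$ is a sufficiently large function. By Lemma \ref{jets} there is an extension $L_0\colon TQ\to\R$ with $\Hess L_0>0$ along $M$. For $w\in T_qQ$, let
\[
A_w(u)=L_0(w)+\langle\Leg_{L_0}(w),u-w\rangle,\qquad u\in T_qQ .
\]
Let $\sigma$ be given by Lemma \ref{minor}.

\emph{Step 1. There is an open set $W\supset M$ such that:}
\begin{enumerate}[label=(\alph*)]
\item \emph{$\Hess L_0>0$ on $W$;}
\item \emph{$A_w<l$ on $M_{\tau(w)}$ for every $w\in\partial W$;}
\item \emph{for every compact $B\subset TQ$ and every $a\in\R$, the set of $w\in\partial W$ such that $A_w\ge a$ somewhere on $B\cap T_{\tau(w)}Q$ is relatively compact.}
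\end{enumerate}

We claim that each $v\in M$ has a neighborhood $O_v$ such that $A_w<l$ on $M_{\tau(w)}$ for all $w\in O_v\setminus M$. Otherwise there are $w_i\to v$ with $w_i\notin M$, and $u_i\in M_{\tau(w_i)}$ with $l(u_i)\le A_{w_i}(u_i)$. Superlinearity makes $(u_i)$ bounded, so we may assume $u_i\to u\in M$. Then $l(u)\le A_v(u)$, and $u=v$ by (ii). For large $i$ we thus have $\Hess L_0>0$ on the segment from $w_i$ to $u_i\ne w_i$. Hence $l(u_i)=L_0(u_i)>A_{w_i}(u_i)$, a contradiction.

Fix a proper function $\varrho$ on $Q$. Shrink $O_v$ so that $\Hess L_0>0$ on it, and so that $|w|$, $|\Leg_{L_0}(w)|$, $-A_w(0)$ and $\varrho(\tau(w))$ differ by less than $1$ from their values at $v$. Choose an open $W\supset M$ with $\overline W\subset\bigcup_vO_v$. Then (a) and (b) hold.

For (c), let $|u|\le R$ on $B$, and let $w\in O_v$ belong to the set in question. Then $\tau(w)\in\tau(B)$, so $\tau(v)$ lies in a fixed compact set. Moreover
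\[
a\le R|F(v)|-E(v)+R+1 .
\]
By \eqref{decay}, $|v|$ is bounded, and therefore so is $|w|$.

\emph{Step 2. Let $w\in\partial W$, let $B$ be compact, and suppose $A_w<a$ on $B\cap T_{\tau(w)}Q$. Then there is $f\colon TQ\to\R$ with}
\[
\Hess f>0,\qquad \sup_M(f-l)<0,\qquad f(w)>L_0(w),\qquad f<a\ \text{ on }B .
\]

Extend $A_w$ to a smooth fiberwise affine function $A$ on $TQ$. By (b), superlinearity and compactness, there are $\delta>0$ and a neighborhood $Z$ of $\tau(w)$ such that, over $Z$, we have $A+2\delta\le l$ on $M$ and $A+\delta<a$ on $B$. Choose $C\ge0$ with $\sigma-C<a$ on $B$. Then
\[
f=\lambda\,(A+\delta)+(1-\lambda)(\sigma-C)
\]
has the four properties, provided $\lambda\colon Q\to[0,1)$ is supported in $Z$ and $\lambda(\tau(w))$ is close enough to $1$.

\emph{Step 3. A locally finite family.} Let $\emptyset=B_0\subset B_1\subset\cdots$ be compact sets whose interiors cover $TQ$. For $w\in\partial W$, let $j(w)$ be the largest $j$ such that $A_w<-j$ on $B_j\cap T_{\tau(w)}Q$. It is finite because $A_w(w)=L_0(w)$. By (c), $j(w)\to\infty$ as $w$ leaves the compact subsets of $\partial W$. Let $f_w$ be given by Step 2 with $B=B_{j(w)}$ and $a=-j(w)$.

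Cover each compact set $\partial W\cap(B_{i+1}\setminus\operatorname{int}B_i)$ by finitely many of the open sets $\{f_w>L_0\}$, with $w$ in that compact set. This gives functions $f_1,f_2,\dots$, one of which exceeds $L_0$ at any given point of $\partial W$. If there are infinitely many, then $f_i\to-\infty$ uniformly on compact sets. Put $f_0=\sigma$, and choose $\varepsilon_i\in(0,1]$ with $f_i+\varepsilon_i<l$ on $M$.

\emph{Step 4. Regularized maximum.} Let $\vartheta$ be a smooth probability density supported in $[0,1]$. For $w\in W$ define
\[
L(w)=\int\max\big\{L_0(w),\,f_0(w)+\varepsilon_0s_0,\,\dots,\,f_I(w)+\varepsilon_Is_I\big\}\prod_{i=0}^I\vartheta(s_i)\,ds_i .
\]
For $w\notin W$ use the same formula without the entry $L_0(w)$. On a compact set $f_i+1<f_0$ for all large $i$, so the value does not depend on $I$ once $I$ is large. Near a point of $\partial W$ the entry $L_0$ is never the maximum, so the two formulas agree there. Near a point of $M$ it is always the maximum, so $L=L_0$ there and $L$ is an extension. Also $L\ge\sigma$, so $L$ is superlinear.

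Locally, $L=\Phi(\varphi_1,\dots,\varphi_J)$, where each $\varphi_j$ is $L_0|_W$ or one of the $f_i$. The function $\Phi$ is convex and nondecreasing in each variable, and
\[
\Phi(t_1+t,\dots,t_J+t)=\Phi(t_1,\dots,t_J)+t .
\]
It is a convolution with a smooth kernel in all its variables but at most one, and the last identity then makes it smooth in all of them. The numbers $\partial_j\Phi$ are nonnegative and add up to $1$. Therefore
\[
\Hess L\ge\sum_j\partial_j\Phi\,\Hess\varphi_j>0 .\qedhere
\]
\end{proof}

\begin{remark}
For affine constraints, (ii) follows from (i) and \eqref{vert}. Growth is then the only obstruction to replacing the signature $(k,m)$ of Theorem \ref{main} by a Tonelli Lagrangian. It is a real obstruction. In Example \ref{exfree}, $E-|F|\le-\frac12|x|^2$, so by the first part of the proof that pair has no convex extension to $TQ$.
\end{remark}

\section{The role of the hypotheses}\label{secex}

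\subsection{Indefinite multipliers}

A nondegenerate multiplier is enough near $M$, by Theorem \ref{near}(iii). It is not enough for the hyperregularity in Theorem \ref{main}.

\begin{prop}\label{indef}
Let $r,s\ge1$ and $k=r+s$. For the system of Example \ref{exfree}, the Lagrangian pair
\[
l=\tfrac12\big(x_1^2+\dots+x_r^2-x_{r+1}^2-\dots-x_k^2\big),\qquad F=(l'(x),|x|^2),
\]
has no hyperregular extension, although $l$ is hyperregular on $M$.
\end{prop}

\begin{proof}
Suppose that $L$ is one, and work in a single fiber. By Lemma \ref{sign} its signature is $(r+1,s)$ or $(r,s+1)$. Passing to $-L(x,-y)$ replaces $l$ by $-l$ and keeps $L_y(x,0)=|x|^2$. So we may assume that the signature is $(r+1,s)$.

Let $H(\xi,\eta)$ be the Legendre transform of $L$. Its Hessian is $(\Hess L)^{-1}$. The function $y=H_\eta$ vanishes exactly on the paraboloid $\eta=|\xi|^2$, and there $H=l(x)\le\eta/2$. On the paraboloid, $H_{\eta\eta}$ is the inverse of the Schur complement of $l''$ in $\Hess L$, so it is positive. Hence $y>0$ exactly when $\eta>|\xi|^2$.

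For fixed $\eta$, the Hessian of $H(\cdot,\eta)$ has at least $r\geq1$ positive eigenvalues. So the maximum of $H(\cdot,\eta)$ on the ball $|\xi|^2\le\eta$ is attained on the boundary. We conclude that $H\le\eta/2$ wherever $y>0$.

Put $\varphi(y)=L(0,y)$. Along the ray $x=0$, $y>0$, we have $\eta=\varphi'$ and $H=y\varphi'-\varphi$. Therefore
\[
(y-\tfrac12)\,\varphi'\le\varphi .
\]
It follows that $\varphi/(y-\frac12)$ is nonincreasing for $y>\frac12$, and that $\varphi'\le2\varphi(1)$ for $y\ge1$. As $|\xi|^2<\eta=\varphi'$, the diffeomorphism $\Leg_L$ maps an unbounded ray into a bounded set. This is impossible.
\end{proof}

\subsection{Variational systems without a global regular Lagrangian}

Proposition \ref{indef} concerns a given pair. The next result excludes all pairs for the system at once.

\begin{thm}\label{counter}
On $Q=\{(x,y,z):x>0,\ y>0\}\cong\R^3$, put $a_1=z+1$ and $a_2=z-1$. The SODE
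\[
\dot z=0,\qquad \ddot x=-a_2\,xy^2,\qquad \ddot y=-a_1\,x^2y
\]
has a Lagrangian pair defined on all of $M$. However, it is not the restriction of $\Gamma_L$ for any regular Lagrangian $L$ on any neighborhood of $M$.
\end{thm}

\begin{proof}
Take
\[
l=\tfrac12\big(a_1\dot x^2+a_2\dot y^2-a_1a_2\,x^2y^2\big),\qquad F=\big(a_1\dot x,\;a_2\dot y,\;\tfrac12(x\dot x+y\dot y)\big).
\]
The first two components of $F$ are $\partial l/\partial\dot x$ and $\partial l/\partial\dot y$, and they satisfy the Euler-Lagrange equations of $l$. For the third,
\[
\Gamma(F_3)=\tfrac12\big(\dot x^2+\dot y^2-(a_1+a_2)x^2y^2\big)=\partial l/\partial z .
\]
So \eqref{pair} holds. The matrix of $b$ has rows $(a_1,0,x/2)$ and $(0,a_2,y/2)$. It has rank $2$ because $a_1$ and $a_2$ never vanish together. Thus $(F,l)$ is a Lagrangian pair.

Now let $(F,l)$ be \emph{any} Lagrangian pair. Write $(q^1,q^2)=(x,y)$ and $\partial_a=\partial/\partial q^a$. By \eqref{pair}, $F_a=\partial l/\partial\dot q^a$ and $\Gamma(F_a)=\partial_al$. The accelerations $\Gamma^a$ do not depend on the velocities. Differentiating with respect to $\dot q^b$ and $q^b$ gives
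\[
\Gamma(g_{ab})+\partial_bF_a-\partial_aF_b=0,\qquad \Gamma(\partial_bF_a)+g_{ac}\,\partial_b\Gamma^c=\partial_a\partial_bl .
\]
The symmetric and skew parts of the first identity give $\Gamma(g_{ab})=0$ and $\partial_bF_a=\partial_aF_b$. The second identity then shows that $g_{ac}\partial_b\Gamma^c$ is symmetric, that is,
\[
2(a_2g_{11}-a_1g_{22})+g_{12}\Big(a_1\frac xy-a_2\frac yx\Big)=0 .
\]
Applying $\Gamma$ we get
\[
g_{12}\,\Big(a_1+a_2\frac{y^2}{x^2}\Big)\,\Gamma\Big(\frac xy\Big)=0 .
\]
The last two factors are nonzero on a dense set. Hence $g_{12}=0$ and $g=\lambda\operatorname{diag}(a_1,a_2)$ for a continuous function $\lambda$ on $M$.

Since $n_0\le m=1$, the function $\lambda$ never vanishes, so it has constant sign. Therefore $g$ is definite for $z>1$, and definite of the opposite sign for $z<-1$. This gives
\[
\min n_++\min n_-=0<1=k-m,
\]
which violates \eqref{obstr}. No pair has a regular extension near $M$, and Lemma \ref{basic}(ii) finishes the proof.
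\end{proof}

Even under the Legendre condition, the exactness required in \eqref{pair} cannot be weakened to closedness.

\begin{ex}[Constant force on a torus]
On $Q=S^1\times S^1$ consider $\ddot x=1$, $\dot y=0$. For $F=(\dot x,0)$ the form $\mathcal L_\Gamma F^*\theta_Q=dx+\dot x\,d\dot x$ is closed. So $\Gamma$ is variational, with multiplier $g=1$.

Suppose that it had a global Lagrangian pair. Along the zero section, $\Gamma=\partial/\partial\dot x$ is vertical and transverse to that section in $M$. Also $\Gamma(E)=0$. At a maximum of $E$ on the zero section we thus get $i_\Gamma\Omega=dE=0$, which contradicts \eqref{omega}. Hence there is no regular Lagrangian for $\Gamma$ on a neighborhood of $M$.
\end{ex}

\subsection{The Chaplygin sleigh}

We finally show that variationality cannot be dropped for mechanical systems, even locally. Consider the Chaplygin sleigh \cite{Bloch} with mass $\mu$ and moment of inertia $I>0$ about its center of mass. The center of mass lies along the blade, at distance $a>0$ from the contact point. The forward speed $v$ and the angular velocity $\omega$ satisfy $\dot v=a\omega^2$ and $(I+\mu a^2)\dot\omega=-\mu av\omega$. After rescaling lengths and $\omega$, the equations become
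\[
\dot x=v\cos\theta,\quad \dot y=v\sin\theta,\quad \dot\theta=\kappa w,\quad \dot v=w^2,\quad \dot w=-vw,
\]
where $\kappa=(1+I/\mu a^2)^{1/2}>1$.

\begin{prop}
The Chaplygin sleigh is not variational on any nonempty open subset of $M$. In particular, it is nowhere the restriction of the Euler-Lagrange vector field of a regular Lagrangian.
\end{prop}

\begin{proof}
Otherwise there is a form $\Omega$ as in \eqref{omega} near some point with $w\ne0$. Using Euclidean motions, reflections and rescaling of time, we may assume that the point lies on the solution
\[
v=\tanh t,\qquad w=\sech t,\qquad \theta=-2\kappa\arctan e^{-t},
\]
normalized by $x-t\to0$ and $y\to0$ as $t\to+\infty$.

Put $\Delta=v\partial_v+w\partial_w$. Along this solution the fields
\[
X_1=\partial_x,\quad X_2=\partial_y,\quad X_3=\partial_\theta+x\partial_y-y\partial_x,\quad \Gamma,\quad J=\Delta+t\Gamma
\]
form a basis of $TM$ that is invariant under the linearized flow. So $c=\Omega(J,\Gamma)$, $\alpha_i=\Omega(J,X_i)$ and $\beta_i=\Omega(\Gamma,X_i)$ are constant on an interval of time.

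The vector $Y=\Gamma-\sum_i\xi_iX_i$ is vertical, where
\[
\xi_1=\dot x+y\dot\theta,\qquad \xi_2=\dot y-x\dot\theta,\qquad \xi_3=\dot\theta .
\]
The condition $\Omega(\Delta,Y)=0$ reads
\begin{equation}\label{rel}
c=\sum_{i=1}^3(\alpha_i-t\beta_i)\,\xi_i(t).
\end{equation}
By analyticity this holds for all real $t$. As $t\to+\infty$,
\begin{align*}
\xi_1&=1+2(\kappa^2-1)e^{-2t}+O(e^{-4t}),\\
\xi_2&=-2\kappa(1+t)e^{-t}+O(te^{-3t}),\\
\xi_3&=2\kappa e^{-t}+O(e^{-3t}).
\end{align*}
The terms of order $1$ in \eqref{rel} give $\beta_1=0$ and $c=\alpha_1$. Those of order $e^{-t}$ give $\beta_2=0$ and $\alpha_3-t\beta_3=(1+t)\alpha_2$. Those of order $e^{-2t}$ give $\alpha_1=0$. What is left of \eqref{rel} is
\[
\alpha_2\,\big(\xi_2+(1+t)\xi_3\big)=0 .
\]
If $\alpha_2\ne0$, then $\kappa(x-t-1)=\sinh t\,\sin\theta$. Differentiating gives $\cosh t\,\sin\theta=-\kappa$, which fails at $t=0$.

So all the constants vanish. Then $\Delta=J-t\Gamma$ is $\Omega$-orthogonal to the whole basis, contrary to \eqref{omega}.
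\end{proof}

In particular, the sleigh has no geodesic extension in the sense of \cite{BM1}, whether or not the metric is required to preserve the constrained Lagrangian.

\section{Conclusions and future developments}

Locally, the variational systems of \cite{BFD} are precisely the restrictions of regular Euler-Lagrange systems. Globally this is false. A Lagrangian on the whole tangent bundle is recovered in two situations: for affine constraints under the Legendre condition, and for arbitrary constraints under the conditions of Theorem \ref{tonelli}, which are necessary and sufficient in the Tonelli class.

We have not settled the following questions.
\begin{itemize}
\item Suppose that the constraints are affine and that a pair has a nondegenerate completion, but $g$ is not definite. Proposition \ref{indef} shows that a hyperregular extension need not exist. We do not know whether there is always an extension to $TQ$ that is merely regular.
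\item For nonlinear constraints, we have no criterion for extensions of indefinite signature to all of $TQ$.
\item For $m\ge2$, Theorem \ref{near} reduces the problem near $M$ to the existence of a nondegenerate completion. It would be useful to express this condition through topological invariants of the multiplier.
\end{itemize}

\end{document}
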